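\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\def\G{\mathbb{G}}
\def\HH{\mathbb{H}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\epsilon}
\def\grad{\nabla_{\G}}
\def\lap{\Delta_{\G}}

\title[The critical Dirichlet problem on Carnot groups]{The Critical Dirichlet Problem on Carnot Groups: Non-existence and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{document}

\begin{abstract}
Let $\G$ be a Carnot group of arbitrary step and of homogeneous dimension $Q\geq 3$, and let $\lap$ be a sub-Laplacian on $\G$. We study finite energy solutions of
$$-\lap u=|u|^{\frac{4}{Q-2}}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .$$
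We prove that there is no positive solution when $\Omega$ is any half-space, or any star-shaped open set whose complement has positive measure. More generally, there is none on a domain that is mapped strictly into itself by a flow of left translations or of dilations. No regularity is required of $\partial\Omega$ or of $u$. The theorems of Pohozaev and of Esteban--Lions on positive solutions of this problem therefore hold on every Carnot group, whereas earlier versions needed special groups or hypotheses at the characteristic points of the boundary. On the first Heisenberg group we also exclude sign-changing solutions, on half-spaces, Lipschitz epigraphs and strictly star-shaped domains. As an application, non-negative Palais--Smale sequences on a bounded $C^2$ domain of a group of step two develop no boundary bubbles. On the first Heisenberg group this holds without any sign condition.
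\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Carnot group $\G$ of step $r$, that is, a connected and simply connected Lie group whose Lie algebra splits as $\mathfrak g=V_1\oplus\dots\oplus V_r$, with $[V_1,V_j]=V_{j+1}$ and $V_{r+1}=\{0\}$. We identify $\G$ with $\mathfrak g$ through the exponential map, so that Haar measure is Lebesgue measure. The dilation $\delta_\mu$ acts on $V_j$ as multiplication by $\mu^j$, and $Q:=\sum_j j\dim V_j$ is the homogeneous dimension. Given a basis $X_1,\dots,X_m$ of $V_1$, viewed as left-invariant vector fields, we write
$$\grad u=(X_1u,\dots,X_mu)\quad\hbox{and}\quad \lap=X_1^2+\dots+X_m^2 .$$
The model example is the Heisenberg group $\HH^n=\{(z,s)\in\R^{2n}\times\R\}$, for which $r=2$ and $Q=2n+2$.

Assume that $Q\geq3$ and set $q:=\frac{2Q}{Q-2}$. By the Folland--Stein inequality \cite{Fo}, there is $S>0$ such that
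\begin{equation}\label{sob}
S\left(\int_\G|u|^q\,dx\right)^{2/q}\leq \|u\|^2:=\int_\G|\grad u|^2\,dx\quad\hbox{for all }u\in C^\infty_c(\G).
\end{equation}
Let $\D\subset L^q(\G)$ be the completion of $C_c^\infty(\G)$ for this norm, with scalar product $\langle\cdot,\cdot\rangle$. For an open set $\Omega\subset\G$, let $\D(\Omega)$ be the closure of $C^\infty_c(\Omega)$ in $\D$. This paper is about the Yamabe-type problem
\begin{equation}\label{main}
\left\{\begin{array}{rll}
-\lap u&=|u|^{q-2}u&\hbox{ in }\Omega,\\
u&=0&\hbox{ on }\partial\Omega .
\end{array}\right.
\end{equation}
A \emph{solution} is a function $u\in\D(\Omega)$ such that $\langle u,v\rangle=\int|u|^{q-2}uv\,dx$ for all $v\in \D(\Omega)$.

In Euclidean space, the theory of \eqref{main} starts from two obstructions. There is no positive solution on a bounded star-shaped domain (Pohozaev \cite{Po}), nor on a half-space (Esteban--Lions \cite{EL}). We establish both on all Carnot groups. A \emph{half-space} of $\G$ is a set $\{\ell>c\}$, where $\ell$ is a non-zero linear form on $\mathfrak g$ and $c\in\R$.

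\begin{theorem}\label{th:half}
Let $\Omega$ be a half-space of a Carnot group with $Q\geq3$. Then $u\equiv0$ is the only non-negative solution of \eqref{main}.
\end{theorem}

An open set $\Omega$ is \emph{star-shaped} if there is $x_0\in\Omega$ such that $x_0\,\delta_\mu(x_0^{-1}x)\in\Omega$ whenever $x\in\Omega$ and $0<\mu\leq1$.

\begin{theorem}\label{th:star}
Let $\Omega$ be a star-shaped open subset of a Carnot group with $Q\geq3$.
\begin{enumerate}
\item If $\G\setminus\Omega$ has positive measure, then $u\equiv0$ is the only non-negative solution of \eqref{main}.
\item Assume that $\Omega$ is bounded, and let $\lambda\leq0$ and $p\geq q-1$ with $(\lambda,p)\neq(0,q-1)$. Then $u\equiv 0$ is the only weak solution in $\D(\Omega)\cap L^{(p-1)Q/2}(\Omega)$, of any sign, of
$$-\lap u=\lambda u+|u|^{p-1}u\quad\hbox{in }\Omega .$$
\end{enumerate}
\end{theorem}

The integrability condition in (2) is automatic when $p=q-1$ or when $u$ is bounded.

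\medskip
These questions go back to Garofalo--Lanconelli \cite{GL}, who found the Pohozaev identity of $\HH^n$ and deduced non-existence for solutions that are regular up to the boundary. This regularity is a real restriction. The vector fields that enter the identity are not horizontal, so the energy does not control the corresponding derivatives of $u$. In addition, solutions may lose regularity at the characteristic points of $\partial\Omega$, where all the $X_i$ are tangent, even if $\partial \Omega$ is smooth (Jerison \cite{Je}).

For finite energy solutions, Theorem \ref{th:half} was proved on $\HH^n$ by Lanconelli--Uguzzoni \cite{LU1} when the boundary is parallel to the center, and by Uguzzoni \cite{Ug} for the other half-spaces. Further unbounded domains of $\HH^n$ are treated in \cite{LU2}. Garofalo--Vassilev \cite{GV} proved boundary estimates under convexity-type assumptions near the characteristic set; see also Vassilev \cite{Va}. They obtained non-existence on a class of smooth star-shaped domains, and on certain half-spaces and cones in groups of Iwasawa type. Bonfiglioli--Uguzzoni \cite{BU} studied half-spaces in step two and settled the groups of Heisenberg type. To our knowledge, Theorem \ref{th:half} was open for general Carnot groups. Theorem \ref{th:star} was open even for smooth domains of $\HH^1$, unless conditions were imposed on the characteristic set or on the solution.

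\subsection{Non-existence on domains that are monotone under a flow}
By a \emph{flow} we mean a one-parameter group $(\Phi_t)_{t\in\R}$ of one of the two forms
\begin{equation}\label{flow}
\Phi_t(x)=\exp(tZ)\,x\qquad\hbox{or}\qquad \Phi_t(x)=x_0\,\delta_{e^{\kappa t}}(x_0^{-1}x),
\end{equation}
where $Z\in\mathfrak g$, $x_0\in\G$ and $\kappa=\pm1$. We set $\Omega_t:=\Phi_t(\Omega)$, and we call $\Omega$ \emph{monotone} under the flow if $\Omega_t\subset\Omega$ for all $t\geq0$. Theorem \ref{th:half} and the first part of Theorem \ref{th:star} are special cases of our main result.

\begin{theorem}\label{th:main}
Let $\G$ be a Carnot group with $Q\geq3$, and let $\Omega\subset\G$ be a connected open set that is monotone under a flow. If \eqref{main} has a non-negative solution $u\not\equiv0$, then
$$\D(\Omega_T)=\D(\Omega)\quad\hbox{for all }T>0 .$$
In particular, there is no such solution if $\Omega\setminus\Omega_T$ has positive measure for some $T>0$.
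\end{theorem}

The invariant case has to be allowed for, since \eqref{main} has positive solutions when $\Omega=\G$ (see \cite{GV,Va}).

\begin{coro}\label{cor:epi}
Let $Z\in\mathfrak g$, and let $\rho:\G\to\R$ be a continuous function such that
\begin{equation}\label{epi}
\rho(\exp(tZ)\,x)=\rho(x)+t\quad\hbox{for all }x\in\G,\ t\in\R .
\end{equation}
Then $u\equiv0$ is the only non-negative solution of \eqref{main} on $\Omega=\{\rho>0\}$.
\end{coro}

On $\HH^n$ this covers every epigraph $\{s>\psi(z)\}$ with $\psi$ continuous. It includes all paraboloids, convex or not.

\subsection{Sign-changing solutions}
We say that $\Omega$ is \emph{transverse} to a flow if there is a locally Lipschitz function $\rho:\G\to\R$ such that
\begin{equation}\label{transverse}
\Omega=\{\rho>0\},\qquad \{\rho<0\}\neq\emptyset,\qquad \Omega_t\subset\{\rho>t\}\ \hbox{ for }0<t<1 .
\end{equation}
Here and below, Lipschitz and $C^2$ regularity are meant in the Euclidean sense. A transverse set is monotone. The sets of Corollary \ref{cor:epi} are transverse when $\rho$ is locally Lipschitz, and we shall see that half-spaces are of this kind. The \emph{strictly star-shaped} sets $\{N<1\}$ are transverse as well. Here $N$ is positive and locally Lipschitz on $\G\setminus\{0\}$ with $N\circ\delta_\mu=\mu N$, and one takes $\rho=\min\{-\ln N,1\}$ and $\Phi_t=\delta_{e^{-t}}$. The Kor\'anyi ball is an example.

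\begin{theorem}\label{th:sc}
Let $\G$ be a Carnot group with $Q\geq 3$, let $\Omega$ be transverse to a flow, and let $u$ be a solution of \eqref{main}, of any sign.
\begin{enumerate}
\item The function $u$, extended by zero, solves $-\lap u=|u|^{q-2}u$ on all of $\G$.
\item If $\G=\HH^1$, then $u\equiv0$.
\end{enumerate}
\end{theorem}

\subsection{Compactness: absence of boundary bubbles}
The half-space theorem is what removes boundary bubbles from Struwe's description of Palais--Smale sequences \cite{St}. For non-negative sequences on $\HH^n$, Citti--Uguzzoni \cite{CU} obtained such a description under a flatness condition at the characteristic points. Palatucci--Piccinini--Temperini \cite{PPT} treat sequences of any sign, but allow bubbles that live on half-spaces. They list the exclusion of these bubbles among their open problems.

For $y\in\G$ and $\eps>0$, we define an isometry of $\D$ and of $L^q(\G)$ by
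$$T_{y,\eps}v(x):=\eps^{-\frac{Q-2}{2}}\,v\big(\delta_{1/\eps}(y^{-1}x)\big).$$

\begin{theorem}\label{th:cpct}
Let $\Omega$ be a bounded $C^2$ domain in a Carnot group $\G$ of step two, and let $\lambda\in\R$. Let $(u_k)$ be a bounded sequence in $\D(\Omega)$ such that
\begin{equation}\label{ps}
-\lap u_k-\lambda u_k-|u_k|^{q-2}u_k\to0\quad\hbox{in the dual of }\D(\Omega).
\end{equation}
Assume that $u_k\geq0$ for all $k$, or that $\G=\HH^1$. Then, along a subsequence, there are a weak solution $v^0\in\D(\Omega)$ of $-\lap v=\lambda v+|v|^{q-2}v$ in $\Omega$, an integer $J\geq0$, non-zero solutions $v^1,\dots,v^J\in\D$ of
$$-\lap v=|v|^{q-2}v\quad\hbox{on all of }\G,$$
points $y_k^j\in\G$ and scales $\eps_k^j\to0$, such that
$$\Big\|u_k-v^0-\sum_{j=1}^JT_{y^j_k,\eps^j_k}v^j\Big\|\to0\quad\hbox{and}\quad\|u_k\|^2\to\sum_{j=0}^J\|v^j\|^2 .$$
Moreover, for $1\leq j\leq J$, each compact subset of $\G$ lies in $\delta_{1/\eps_k^j}\big((y_k^j)^{-1}\Omega\big)$ for large $k$.
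\end{theorem}

\begin{rem}
Two questions are not settled here. The first is non-existence of sign-changing solutions of \eqref{main} on non-abelian groups other than $\HH^1$. Theorem \ref{th:sc}(1) reduces it, on transverse sets, to unique continuation for entire solutions. We prove this property on $\HH^1$, where the nonlinearity is a polynomial. For linear sums of squares with a potential it can fail \cite{Ba}. The second is Theorem \ref{th:cpct} in step three or more, where we do not know that the blow-ups of a smooth domain satisfy the hypotheses of Theorem \ref{th:main}.
\end{rem}

The proofs use no boundary integral. We test the equation with the image $u_t$ of $u$ under the flow, a device used for dilations by Ros-Oton--Serra \cite{RS}. Two new observations then replace boundary regularity. First, the resulting identity bounds $\|u_t-u\|^2$ by a compact quadratic form in $u_t-u$, and this alone forces $\|u_t-u\|=O(t)$. Second, by the maximum principle, this bound passes from $u$ to the Green operator of $\Omega_t$, which then has zero derivative in $t$ and cannot depend on $t$.

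\section{Setting the Deformation}\label{sec:setting}

Throughout, $\G$ is a Carnot group with $Q\geq3$, and $q':=\frac{2Q}{Q+2}$ is the conjugate exponent of $q$. Integrals are over $\G$ unless stated otherwise. The standard facts (F1)--(F4) that we use are stated in Appendix A.

Let $(\Phi_t)$ be a flow. The Jacobian of $\Phi_t$ is a constant $j_t$, equal to $1$ for translations and to $e^{\kappa Qt}$ for dilations. We define
$$U_tv:=j_t^{-1/q}\;v\circ\Phi_{-t}.$$
The $X_i$ are left-invariant and homogeneous of degree one. Hence $(U_t)$ is a group of linear isometries of $\D$ and of $L^q(\G)$, and
\begin{equation}\label{UD}
U_t\,\D(\Omega)=\D(\Omega_t).
\end{equation}
If $\varphi\in C^\infty_c(\G)$, then $U_t\varphi(x)$ is smooth in $(t,x)$ and is supported in a fixed compact set for $|t|\leq1$. Therefore
\begin{equation}\label{smooth}
\|U_t\varphi-\varphi\|=O(|t|)\quad\hbox{as }t\to0 .
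\end{equation}
By density, $(U_t)$ is strongly continuous on $\D$, and also on $L^a(\G)$ for $1\leq a<\infty$. Given $u\in\D$, we write
$$u_t:=U_tu\quad\hbox{and}\quad w_t:=u_t-u .$$

\section{A Lipschitz Estimate along the Flow}\label{sec:lip}

The aim of this section is the following estimate, which holds for solutions of any sign.

\begin{proposition}\label{prop:lip}
Let $\Omega$ be an open set that is monotone under a flow, and let $u$ be a solution of \eqref{main}. Then $\|w_t\|=O(t)$ as $t\to0^+$.
\end{proposition}

It rests on a compactness lemma.

\begin{lemma}\label{lem:cpt}
Let $u\in\D$. Let $(W_t)_{0\leq t\leq 1}$ be functions in $L^{Q/2}(\G)$ such that $W_t\to W_0$ in $L^{Q/2}(\G)$ as $t\to0^+$. Assume that
\begin{equation}\label{hyp:cpt}
\|w_t\|^2\leq\int W_t\,w_t^2\,dx\quad\hbox{for }0<t\leq1 .
\end{equation}
Then $\|w_t\|=O(t)$ as $t\to0^+$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:cpt}:} Suppose that $t_k\to0^+$ and $\|w_{t_k}\|/t_k\to+\infty$, and set $z_k:=w_{t_k}/\|w_{t_k}\|$. For $\varphi\in C_c^\infty(\G)$, the isometry property and \eqref{smooth} give
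$$\langle w_{t_k},\varphi\rangle=\langle u,U_{-t_k}\varphi-\varphi\rangle=O(t_k).$$
Thus $\langle z_k,\varphi\rangle\to0$. Since $\|z_k\|=1$, we get $z_k\rightharpoonup0$ weakly in $\D$.

By (F1), $z_k^2\to0$ in $L^1_{loc}(\G)$. By \eqref{sob}, $(z_k^2)$ is bounded in $L^{q/2}(\G)$. Hence $z_k^2\rightharpoonup0$ weakly in $L^{q/2}(\G)$, whose dual is $L^{Q/2}(\G)$. Dividing \eqref{hyp:cpt} by $\|w_{t_k}\|^2$, we obtain
$$1\leq\int W_0\,z_k^2\,dx+S^{-1}\|W_{t_k}-W_0\|_{L^{Q/2}}\longrightarrow0,$$
a contradiction.\hfill$\Box$

\medskip\noindent{\it Proof of Proposition \ref{prop:lip}:} Let $t>0$. By monotonicity and \eqref{UD}, $w_t\in\D(\Omega)$. Expanding the equality $\|u+w_t\|^2=\|u\|^2$ and testing \eqref{main} with $w_t$, we find
$$\frac12\|w_t\|^2=-\langle u,w_t\rangle=-\int F'(u)\,w_t\,dx,\quad\hbox{where }F(\sigma):=\frac{|\sigma|^q}{q}.$$
We add $\int F(u_t)-\int F(u)$ to both sides:
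\begin{equation}\label{id}
\frac12\|w_t\|^2+\int \big(F(u_t)-F(u)\big)\,dx=\int\big(F(u_t)-F(u)-F'(u)\,w_t\big)\,dx .
\end{equation}
The integral on the left vanishes, because $U_t$ is an isometry of $L^q(\G)$. Taylor's formula on the right then yields
$$\|w_t\|^2\leq(q-1)\int\big(|u|+|u_t|\big)^{q-2}w_t^2\,dx .$$
Since $u_t\to u$ in $L^q(\G)$ and $(q-2)\frac Q2=q$, Lemma \ref{lem:cpt} applies with $W_t=(q-1)(|u|+|u_t|)^{q-2}$.\hfill$\Box$

\section{Proof of the Non-existence results}\label{sec:non}

\subsection{Comparison of the Green operators}
Let $\Omega$ be monotone under a flow. For $t\geq0$ and $\varphi\in L^{q'}(\G)$, let $G_t\varphi$ be the unique element of $\D(\Omega_t)$ such that
$$\langle G_t\varphi,v\rangle=\int\varphi\, v\,dx\quad\hbox{for all }v\in\D(\Omega_t).$$
For $\varphi,\psi\in L^{q'}(\G)$, we set
$$B_t(\varphi,\psi):=\int\varphi\,\big(G_0\psi-G_t\psi\big)\,dx .$$

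\begin{lemma}\label{lem:green}
Let $t\geq0$ and $\varphi,\psi\in L^{q'}(\G)$. Then
\begin{enumerate}
\item $B_t(\varphi,\varphi)=\operatorname{dist}\big(G_0\varphi,\D(\Omega_t)\big)^2$, the distance being taken in $\D$;
\item if $\varphi\geq0$, then $0\leq G_t\varphi\leq G_0\varphi$;
\item if $0\leq\varphi\leq\psi$, then $B_t(\varphi,\varphi)\leq B_t(\psi,\psi)$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:green}:} Since $\D(\Omega_t)\subset\D(\Omega)$, the function $G_t\varphi$ is the orthogonal projection of $G_0\varphi$ onto $\D(\Omega_t)$. As $B_t(\varphi,\varphi)=\|G_0\varphi\|^2-\|G_t\varphi\|^2$, this gives (1).

Let $\varphi\geq0$. Testing with the negative part and using (F2), we get $-\|(G_t\varphi)^-\|^2=\int\varphi\,(G_t\varphi)^-\geq0$. So $G_t\varphi\geq0$, and likewise $G_0\varphi\geq0$. The function $v:=(G_t\varphi-G_0\varphi)^+$ then satisfies $0\leq v\leq G_t\varphi$, and so $v\in\D(\Omega_t)$ by (F3). Therefore $\|v\|^2=\langle G_t\varphi-G_0\varphi,v\rangle=0$, which gives (2).

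By (2), the bilinear form $B_t$ is non-negative on pairs of non-negative functions. Hence $B_t(\varphi,\varphi)\leq B_t(\psi,\varphi)\leq B_t(\psi,\psi)$ when $0\le\varphi\le\psi$.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:main}}
Let $u\geq0$, $u\not\equiv0$, be a solution, and set $f:=u^{q-1}\in L^{q'}(\G)$, so that $G_0f=u$. Fix $T>0$ and a function $\varphi\in C_c^\infty(\Omega_T)$ with $\varphi\geq0$ and $\varphi\not\equiv0$. Define
$$e(t):=\int\varphi\,G_t\varphi\,dx\quad\hbox{for }t\geq0 .$$
The proof has three steps.

\medskip\noindent{\bf Step \ref{sec:non}.1:} We claim that there are $C,h_0>0$ such that
\begin{equation}\label{incr}
0\leq e(t)-e(t+h)\leq Ch^2\quad\hbox{for all }t\in[0,T]\hbox{ and }h\in(0,h_0).
\end{equation}

\noindent{\it Proof of Step \ref{sec:non}.1:} Set $\varphi_t:=j_t^{1/q'}\varphi\circ\Phi_t$. A change of variables gives $\int\varphi_t\,v=\int\varphi\,U_tv$ for all $v\in\D$. Since $U_t$ maps $\D(\Omega_h)$ isometrically onto $\D(\Omega_{t+h})$, it follows that $G_{t+h}\varphi=U_tG_h\varphi_t$ for all $h\geq0$. Thus $e(t+h)=\int\varphi_t\,G_h\varphi_t$, and
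\begin{equation}\label{shift}
e(t)-e(t+h)=B_h(\varphi_t,\varphi_t)\geq0.
\end{equation}
For $t\in[0,T]$, the functions $\varphi_t$ are uniformly bounded and are supported in the compact set
$$K:=\{\Phi_{-t}(x):\ 0\leq t\leq T,\ x\in\operatorname{supp}\varphi\}.$$
We have $K\subset\Omega$, because $\Phi_{-t}(\Omega_T)=\Omega_{T-t}\subset\Omega$. Since $\Omega$ is connected, (F4) shows that $u$ is bounded below on $K$ by a positive constant. So there is $M>0$ such that $0\leq\varphi_t\leq Mf$ for all $t\in[0,T]$. Lemma \ref{lem:green} and the fact that $u_h\in\D(\Omega_h)$ now give
$$B_h(\varphi_t,\varphi_t)\leq M^2B_h(f,f)=M^2\operatorname{dist}\big(u,\D(\Omega_h)\big)^2\leq M^2\|u-u_h\|^2 .$$
The claim follows from \eqref{shift} and Proposition \ref{prop:lip}.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:non}.2:} We claim that $G_0\varphi\in\D(\Omega_T)$.

\smallskip\noindent{\it Proof of Step \ref{sec:non}.2:} For a large integer $k$, apply \eqref{incr} with $h=T/k$ and $t=0,h,\dots,(k-1)h$, and sum. We get $0\leq e(0)-e(T)\leq CT^2/k$. Letting $k\to\infty$ gives $B_T(\varphi,\varphi)=e(0)-e(T)=0$. We conclude with Lemma \ref{lem:green}(1).\hfill$\Box$

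\medskip\noindent{\bf Step \ref{sec:non}.3:} We claim that $\D(\Omega)=\D(\Omega_T)$.

\smallskip\noindent{\it Proof of Step \ref{sec:non}.3:} The function $G_0\varphi$ is a non-negative and non-zero supersolution in $\Omega$. Let $\psi\in C_c^\infty(\Omega)$. By (F4), there is $C>0$ such that $|\psi|\leq C\,G_0\varphi$. By Step \ref{sec:non}.2 and (F3), both $\psi^+$ and $\psi^-$ belong to $\D(\Omega_T)$. Hence $\D(\Omega)\subset\D(\Omega_T)$, and the other inclusion holds by monotonicity.\hfill$\Box$

\medskip
Finally, $u$ is positive a.e. in $\Omega$, while elements of $\D(\Omega_T)$ vanish a.e. outside $\Omega_T$. So $\Omega\setminus\Omega_T$ has measure zero. Theorem \ref{th:main} is proved.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:epi} and of Theorem \ref{th:half}}
Let $\rho$ satisfy \eqref{epi}, and let $\Phi_t(x)=\exp(tZ)\,x$. Then $\Omega_t=\{\rho>t\}$. So $\Omega$ is monotone, and $\Omega\setminus\Omega_1$ contains the non-empty open set $\{0<\rho<1\}$. The level set $\{\rho=1\}$ is connected, since it is the image of $\G$ under the continuous map $x\mapsto\Phi_{1-\rho(x)}(x)$. Every point of $\Omega$ is joined to this level set by an arc of its orbit that stays in $\Omega$. Hence $\Omega$ is connected, and Theorem \ref{th:main} gives the corollary.

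Now let $\Omega=\{\ell>c\}$ be a half-space. Let $i$ be the largest index such that $\ell$ does not vanish identically on $V_i$, and pick $Z\in V_i$ with $\ell(Z)=1$. By the Baker--Campbell--Hausdorff formula,
$$\exp(tZ)\,x\in x+tZ+\bigoplus_{j>i}V_j .$$
Therefore $\rho:=\ell-c$ satisfies \eqref{epi}, and Theorem \ref{th:half} follows from the corollary.\hfill$\Box$

\subsection{Proof of Theorem \ref{th:star}}
After a left translation we may take $x_0=0$. Then $\Omega$ is connected, and it is monotone under $\Phi_t=\delta_{e^{-t}}$.

\medskip\noindent{\it Proof of (1):} If there were a non-negative solution $u\not\equiv0$, then $\Omega\setminus\Omega_k$ would be a null set for every integer $k\geq1$, by Theorem \ref{th:main}. So would its image $\Omega_{-k}\setminus\Omega$ under $\Phi_{-k}$. But $\Omega$ is a neighborhood of $0$, so the sets $\Omega_{-k}$ cover $\G$. Hence $\G\setminus\Omega$ would be a null set, contrary to the hypothesis.

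\medskip\noindent{\it Proof of (2):} Set $a:=(p-1)Q/2$ and
$$F(\sigma):=\frac\lambda2\sigma^2+\frac{|\sigma|^{p+1}}{p+1}.$$
Since $p\geq q-1$, we have $a\geq p+1$ and $a\geq pq'$. As $\Omega$ is bounded, $F(u)\in L^1$ and $F'(u)\in L^{q'}$. So the equation can be tested with $w_t$, and \eqref{id} holds for this function $F$. By scaling,
$$\int\big(F(u_t)-F(u)\big)\,dx=\frac{|\lambda|}2\big(1-e^{-2t}\big)\int u^2\,dx+\frac{e^{\theta t}-1}{p+1}\int|u|^{p+1}\,dx,$$
where $\theta:=\frac{Q-2}{2}(p+1)-Q\geq0$. Suppose that $u\not\equiv0$. Since $|\lambda|+\theta>0$, the right-hand side is at least $\beta t$ for some $\beta>0$ and all $t\in(0,1]$. Using $F''(\sigma)\leq p|\sigma|^{p-1}$ in \eqref{id}, we obtain
\begin{equation}\label{strict}
\|w_t\|^2+2\beta t\leq\int W_t\,w_t^2\,dx,\quad\hbox{where } W_t:=p\big(|u|+|u_t|\big)^{p-1}.
\end{equation}
Since $u_t\to u$ in $L^a(\G)$, we have $W_t\to W_0$ in $L^{Q/2}(\G)$. Lemma \ref{lem:cpt} gives $\|w_t\|=O(t)$. By H\"older's inequality and \eqref{sob}, the right-hand side of \eqref{strict} is then $O(t^2)$. This contradicts $\beta>0$.\hfill$\Box$

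\section{Sign-changing solutions: Proof of Theorem \ref{th:sc}}\label{sec:sc}

\subsection{Extension by zero}
Let $\rho$ be as in \eqref{transverse}, and fix $\psi\in C_c^\infty(\G)$. For $0<t<1$, set
$$\chi_t:=\min\{\rho^+/t,\,1\}\quad\hbox{and}\quad A_t:=\{0<\rho<t\}\cap\operatorname{supp}\psi .$$
For $\eta>0$, the function $\psi\min\{(\rho-\eta)^+/t,1\}$ is Lipschitz with compact support in $\Omega$. These functions converge to $\psi\chi_t$ in $\D$ as $\eta\to0$, and so $\psi\chi_t\in\D(\Omega)$. Testing \eqref{main} with $\psi\chi_t$ gives
\begin{equation}\label{flux}
\int\chi_t\,\big(\grad u\cdot\grad\psi-|u|^{q-2}u\,\psi\big)\,dx=-\frac1t\int_{A_t}\psi\,\grad u\cdot\grad\rho\,dx .
\end{equation}
By \eqref{transverse}, $u_t$ vanishes a.e. on the open set $\{\rho<t\}$. Hence $\grad u=-\grad w_t$ a.e. on $A_t$. By Proposition \ref{prop:lip}, for small $t$ the right-hand side of \eqref{flux} is bounded in absolute value by
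$$\frac Ct\,\|w_t\|\,|A_t|^{1/2}\leq C'\,|A_t|^{1/2}.$$
This tends to $0$, because the bounded sets $A_t$ decrease to the empty set as $t\to0^+$. On the left-hand side, $\chi_t\to1$ in $\Omega$, while $u$ and $\grad u$ vanish a.e. outside $\Omega$. In the limit we get $\langle u,\psi\rangle=\int|u|^{q-2}u\,\psi$. This proves point (1) of Theorem \ref{th:sc}.\hfill$\Box$

\subsection{Unique continuation on $\HH^1$}
Since $u=0$ on the non-empty open set $\{\rho<0\}$, point (2) follows from point (1) and the next proposition. Its proof adapts the finite-dimensional reduction that Hale--Raugel \cite{HR} use to get analyticity in time for evolution equations.

\begin{proposition}\label{prop:ucp}
Let $\G=\HH^1$, so that $q=4$. If $u\in\D$ solves $-\lap u=u^3$ on $\G$ and vanishes a.e. on a non-empty open set $\omega$, then $u\equiv0$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:ucp}:} Fix any $Z\in\mathfrak g$, and let $(U_t)$ now be the group associated with the flow $x\mapsto\exp(tZ)\,x$.

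\medskip\noindent{\bf Step \ref{sec:sc}.1:} We claim that the linear space
$$\mathcal A:=\{\xi\in\D:\ t\mapsto\langle U_tu,\xi\rangle\hbox{ is real-analytic on }\R\}$$
is dense in $\D$. Indeed, for $v\in\D$, the vectors $\xi_k:=\sqrt{k/\pi}\int_\R e^{-k\tau^2}U_\tau v\,d\tau$ converge to $v$ as $k\to\infty$, and
$$\langle U_tu,\xi_k\rangle=\sqrt{k/\pi}\int_\R e^{-k(t-\tau)^2}\langle U_\tau u,v\rangle\,d\tau$$
is an entire function of $t$.

\medskip\noindent{\bf Step \ref{sec:sc}.2:} We claim that $t\mapsto U_tu$ is real-analytic from $\R$ to $\D$.

Define a continuous cubic map $\mathcal N:\D\to\D$ by $\langle \mathcal N(v),\psi\rangle=\int v^3\psi$. The equation and its invariance under left translations give $U_tu=\mathcal N(U_tu)$ for all $t$. The derivative $L:=\mathcal N'(u)$ satisfies $\langle Lz,\psi\rangle=3\int u^2z\psi$, so that $\|Lz\|^2\leq C\int u^2z^2$. As in the proof of Lemma \ref{lem:cpt}, this integral tends to $0$ along weakly null sequences. Hence $L$ is compact.

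By Step \ref{sec:sc}.1, the image under $L$ of the unit ball is covered by finitely many balls of radius $\frac12$ with centers in $\mathcal A$. Let $\xi_1,\dots,\xi_d\in\mathcal A$ be an orthonormal basis of the span of these centers, and let $\Pi$ be the orthogonal projection onto this span. Then $\|(I-\Pi)L\|\leq\frac12$. Therefore the polynomial map
$$\Psi(v):=v-(I-\Pi)\,\mathcal N(v)$$
has an invertible derivative at $u$. By the analytic inverse function theorem \cite[Chapter 4]{BT}, its restriction to a neighborhood of $u$ has a real-analytic inverse. On the other hand,
$$\Psi(U_tu)=\Pi\, U_tu=\sum_{i=1}^d\langle U_tu,\xi_i\rangle\,\xi_i$$
is real-analytic in $t$. Since $U_tu\to u$ as $t\to0$, the map $t\mapsto U_tu$ is real-analytic near $t=0$. The relation $U_{t_0+t}u=U_{t_0}U_tu$ extends this to all of $\R$.

\medskip\noindent{\bf Step \ref{sec:sc}.3:} Let $\varphi\in C_c^\infty(\omega)$. The function
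$$t\mapsto\int\varphi(x)\,u\big(\exp(-tZ)\,x\big)\,dx$$
vanishes for small $|t|$, and it is real-analytic by Step \ref{sec:sc}.2. So it vanishes at $t=1$. Since $Z$ and $\varphi$ are arbitrary and the exponential map is onto, $u$ vanishes a.e. on every left translate of $\omega$. Countably many of these translates cover $\G$, and so $u\equiv0$.\hfill$\Box$

\section{Blow-up at the boundary and proof of Compactness}\label{sec:cpct}

We now prove Theorem \ref{th:cpct}. The extraction of the bubbles follows the usual scheme \cite{St,TF}, and the rescaled domains are analyzed as in \cite{CU}. Our non-existence results enter in Step \ref{sec:cpct}.2.

The operators $T_{y,\eps}$ form a group. We say that a sequence $T_k=T_{y_k,\eps_k}$ \emph{diverges} if $(y_k,\eps_k)$ leaves every compact subset of $\G\times(0,\infty)$. In that case $(T_k^{-1})$ diverges too, and $T_kv\rightharpoonup0$ for all $v\in\D$, as one checks first for $v\in C_c^\infty(\G)$. If $(T_k)$ does not diverge, then $T_k$ and $T_k^{-1}$ converge strongly along a subsequence. We pass to subsequences without further mention.

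In the first two steps, $T_k=T_{y_k,\eps_k}$ is a diverging sequence such that
\begin{equation}\label{profile}
T_k^{-1}u_k\rightharpoonup v\not\equiv0\quad\hbox{weakly in }\D .
\end{equation}
Note that $T_k^{-1}u_k\in\D(\Omega^k)$, where $\Omega^k:=\delta_{1/\eps_k}(y_k^{-1}\Omega)$. We write points of $\G$ as $x=(z,s)\in V_1\oplus V_2$. We fix a defining function $\rho\in C^2(\G)$, with $\Omega=\{\rho>0\}$ and $d\rho\neq0$ on $\{\rho=0\}$. Then
$$\Omega^k=\{\rho_k>0\},\quad\hbox{where }\rho_k(x):=\rho(y_k\,\delta_{\eps_k}x).$$

\medskip\noindent{\bf Step \ref{sec:cpct}.1:} We claim that $\eps_k\to0$, and that there are numbers $m_k>0$ such that $\rho_k/m_k$ converges locally uniformly to a polynomial $P$. Moreover, either $P\equiv\pm1$, or $P$ satisfies \eqref{epi} for some $Z\in\mathfrak g$.

\smallskip\noindent{\it Proof of Step \ref{sec:cpct}.1:} If $\eps_k\to\infty$, then $|\Omega^k|\to0$. If $(\eps_k)$ is bounded and $y_k\to\infty$, then $\Omega^k$ leaves every compact set. Both cases contradict \eqref{profile}. Since $(T_k)$ diverges, we conclude that $\eps_k\to0$ and $y_k\to y\in\G$.

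The functions $x\mapsto\rho(y_kx)$ converge to $x\mapsto\rho(yx)$ in $C^2_{loc}$. Taylor's formula at $x=0$ gives, locally uniformly,
$$\rho_k(z,s)=c_k+\eps_k\,a_k(z)+\eps_k^2\big(b_k(s)+H_k(z)\big)+o(\eps_k^2).$$
Here $c_k\in\R$, the $a_k$ and $b_k$ are linear forms, and the $H_k$ are quadratic forms. All four sequences converge. The limit of $(c_k,a_k,b_k)$ is not zero, because $\rho$ and $d\rho$ do not both vanish at $y$. Hence
$$m_k:=|c_k|+\eps_k|a_k|+\eps_k^2|b_k|\geq C^{-1}\eps_k^2 ,$$
and $\rho_k/m_k$ converges locally uniformly to a polynomial
$$P(z,s)=c+a(z)+b(s)+H(z),\quad\hbox{with } |c|+|a|+|b|=1 .$$

\noindent{\it Case 1: $\eps_k^2/m_k$ has a positive limit.} Then $c_k\to0$ and $a_k\to0$. So $(b_k)$ has a non-zero limit, and $b\neq0$. Since $V_2$ is central, \eqref{epi} holds for any $Z\in V_2$ with $b(Z)=1$.

\smallskip\noindent{\it Case 2: $\eps_k^2/m_k\to0$.} Then $P=c+a(z)$. If $a\neq0$, then \eqref{epi} holds for any $Z\in V_1$ with $a(Z)=1$. If $a=0$, then $P\equiv\pm1$.\hfill$\Box$

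\medskip\noindent{\bf Step \ref{sec:cpct}.2:} We claim that each compact subset of $\G$ lies in $\Omega^k$ for large $k$, that $-\lap v=|v|^{q-2}v$ on $\G$, and that $\|v\|^2\geq S^{Q/2}$.

\smallskip\noindent{\it Proof of Step \ref{sec:cpct}.2:} Set $\mathcal O:=\{P>0\}$. A compact subset of $\{P<0\}$ is disjoint from $\Omega^k$ for large $k$. So $v=0$ a.e. on $\{P<0\}$, which rules out $P\equiv-1$.

A compact subset of $\mathcal O$ lies in $\Omega^k$ for large $k$. Given $\psi\in C^\infty_c(\mathcal O)$, we may therefore test \eqref{ps} with $T_k\psi$. We have $\|T_k\psi\|=\|\psi\|$ and $\|T_k\psi\|_{L^2}=O(\eps_k)$. Passing to the limit with the help of (F1), we obtain
\begin{equation}\label{limit}
\langle v,\psi\rangle=\int|v|^{q-2}v\,\psi\,dx\quad\hbox{for all }\psi\in C_c^\infty(\mathcal O).
\end{equation}

Suppose that $P$ satisfies \eqref{epi}, and let $(U_t)$ be the corresponding group. For $t>0$, the function $U_tv$ is supported in the closed set $\{P\geq t\}\subset\mathcal O$, so it belongs to $\D(\mathcal O)$ by (F3). Letting $t\to0$, we get $v\in\D(\mathcal O)$. Thus $v$ is a non-zero solution of \eqref{main} on $\mathcal O$. If the $u_k$ are non-negative, then so is $v$, and this contradicts Corollary \ref{cor:epi}. If $\G=\HH^1$, it contradicts Theorem \ref{th:sc}, since $\mathcal O$ is transverse to the flow.

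Hence $P\equiv1$ and $\mathcal O=\G$. By \eqref{limit} we have $\|v\|^2=\int|v|^q$, and \eqref{sob} gives the lower bound.\hfill$\Box$

\medskip\noindent{\bf Step \ref{sec:cpct}.3:} We exhaust the bubbles. Let $v^0\in\D(\Omega)$ be the weak limit of $(u_k)$, and set $T_k^0:=I$. By (F1), $u_k\to v^0$ in $L^2(\Omega)$, and $v^0$ solves $-\lap v^0=\lambda v^0+|v^0|^{q-2}v^0$ in $\Omega$.

Suppose that sequences $(T^j_k)$ and functions $v^j$ have been found for $0\leq j\leq J$, such that $(T_k^j)^{-1}u_k\rightharpoonup v^j$, such that $v^j\not\equiv0$ for $j\geq1$, and such that $(T_k^i)^{-1}T_k^j$ diverges for $i\neq j$. The remainder $R_k:=u_k-\sum_{j=0}^JT_k^jv^j$ then satisfies $(T_k^j)^{-1}R_k\rightharpoonup0$ for each $j$, and
\begin{equation}\label{pyth}
\|u_k\|^2=\sum_{j=0}^J\|v^j\|^2+\|R_k\|^2+o(1).
\end{equation}
If $R_k\not\to0$ in $L^q(\G)$, Lemma \ref{lem:cocpt} of Appendix B provides $T_k^{J+1}$ such that $(T_k^{J+1})^{-1}R_k\rightharpoonup v^{J+1}\not\equiv0$. For $j\leq J$, the sequence $(T_k^j)^{-1}T_k^{J+1}$ must diverge, because $(T_k^j)^{-1}R_k\rightharpoonup0$. It follows that $(T_k^{J+1})^{-1}u_k\rightharpoonup v^{J+1}$, and the construction continues.

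Steps \ref{sec:cpct}.1 and \ref{sec:cpct}.2 apply to each $j\geq1$. Hence \eqref{pyth} gives $JS^{Q/2}\leq\sup_k\|u_k\|^2$. So the construction stops at some $J$, and for this $J$ we have $R_k\to0$ in $L^q(\G)$.

\medskip\noindent{\bf Step \ref{sec:cpct}.4:} We claim that $\|R_k\|\to0$. For $i\neq j$,
$$\int|T_k^iv^i|^{q-1}\,|T_k^jv^j|\,dx=\int|v^i|^{q-1}\,(T_k^i)^{-1}T_k^j|v^j|\,dx\longrightarrow0 .$$
Since $R_k\to0$ in $L^q(\G)$, this implies that $\int|u_k|^q\to\sum_{j=0}^J\int|v^j|^q$. We test \eqref{ps} with $u_k$ and use the equations satisfied by the $v^j$:
$$\|u_k\|^2=\lambda\int(v^0)^2\,dx+\sum_{j=0}^J\int|v^j|^q\,dx+o(1)=\sum_{j=0}^J\|v^j\|^2+o(1).$$
Comparing with \eqref{pyth} proves the claim, and Theorem \ref{th:cpct} follows.\hfill$\Box$

\section{Appendices}

\subsection{Appendix A: The Folland--Stein space and the maximum principle}
The following facts hold on every Carnot group with $Q\geq3$, for every open set $\Omega$.

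\begin{enumerate}
\item[\bf(F1)] The embedding $\D\subset L^2_{loc}(\G)$ is compact.
\item[\bf(F2)] If $v\in\D$ and $\Theta:\R\to\R$ is continuous and piecewise affine, with finitely many pieces and $\Theta(0)=0$, then $\Theta(v)\in\D$ and $\grad\Theta(v)=\Theta'(v)\grad v$. Moreover, $\grad v=0$ a.e. on each level set of $v$.
\item[\bf(F3)] A function $v\in\D$ belongs to $\D(\Omega)$ if it vanishes a.e. outside a closed subset of $\G$ contained in $\Omega$, or if $0\leq v\leq w$ for some $w\in\D(\Omega)$.
\item[\bf(F4)] Let $\Omega$ be connected, and let $v\in\D(\Omega)$ satisfy $v\geq0$, $v\not\equiv0$ and $-\lap v\geq0$ in $\Omega$ in the sense of distributions. Then $v$ is a.e. bounded below by a positive constant on each compact subset of $\Omega$.
\end{enumerate}

For (F1) and (F2), see \cite{Fo,GN}. Fact (F4) is the strong minimum principle: $v$ agrees a.e. with a lower semicontinuous $\lap$-superharmonic function, which cannot vanish at a point of $\Omega$. See \cite[Chapter 8]{BLU}.

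For the first part of (F3), cut-offs of the form $\eta\circ\delta_{1/R}$ reduce matters to a function with compact support in $\Omega$. One then multiplies a smooth approximating sequence by a fixed cut-off in $C^\infty_c(\Omega)$. For the second part, let $w_k\in C_c^\infty(\Omega)$ converge to $w$ in $\D$. The functions $\min\{v,w_k^+\}$ lie in $\D(\Omega)$ by the first part, are bounded in $\D$, and converge to $v$ in $L^q(\G)$. Since $\D(\Omega)$ is weakly closed, $v\in\D(\Omega)$.

\subsection{Appendix B: Extraction of a profile}
The next lemma is known. For completeness we give a proof, by the truncation argument of \cite{TF}.

\begin{lemma}\label{lem:cocpt}
Let $(v_k)$ be bounded in $\D$, with $\inf_k\|v_k\|_{L^q}>0$. Then there are $y_k\in\G$ and $\eps_k>0$ such that a subsequence of $T_{y_k,\eps_k}^{-1}v_k$ has a non-zero weak limit.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:cocpt}:} We write $v=v_k$. The constants $c,C>0$ do not depend on $k$. Let $\Lambda:=2^{(Q-2)/2}$, and for $j\in\mathbb Z$ set
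$$\alpha_j:=\int_{\{\Lambda^j\leq|v|<\Lambda^{j+1}\}}|v|^q\,dx,\qquad h_j:=\min\big\{(|v|-\Lambda^{j-1})^+,\ \Lambda^j-\Lambda^{j-1}\big\}.$$
By \eqref{sob} and (F2), we have $\alpha_j^{2/q}\leq C\|h_j\|^2$ and $\sum_j\|h_j\|^2\leq\|v\|^2$. Hence
$$\int|v|^q\,dx\leq C\,\|v\|^2\,\sup_j\alpha_j^{1-2/q},$$
and $\alpha_j\geq c$ for some $j$. Replacing $v$ by $T_{0,2^j}v$, we may assume that $j=0$. The function $h:=h_0$ then satisfies
$$0\leq h\leq\min\{1,|v|\},\qquad \int h^q\,dx\geq c,\qquad \int\big(|\grad h|^2+h^2\big)\,dx\leq C .$$

Let $\mathcal B$ and $\mathcal B'$ be the Carnot--Carath\'eodory balls of center $0$ and radii $1$ and $2$. Choose points $y_i$ such that the sets $y_i\mathcal B$ cover $\G$ and the sets $y_i\mathcal B'$ have bounded overlap. Applying \eqref{sob} to the product of $h$ with a translated cut-off, we get
$$\Big(\int_{y_i\mathcal B}h^q\,dx\Big)^{2/q}\leq C\int_{y_i\mathcal B'}\big(|\grad h|^2+h^2\big)\,dx .$$
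Summing over $i$ gives $c\leq C\sup_i\big(\int_{y_i\mathcal B}h^q\big)^{1-2/q}$. Since $h^q\leq v^2$, there is an index $i$ with $\int_{y_i\mathcal B}v^2\geq c$. After a left translation, we thus have $\int_{\mathcal B}v_k^2\geq c$ for all $k$. By (F1), every weak limit of this rescaled sequence is non-zero.\hfill$\Box$

\end{document}
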